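\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Pmle}{\hat P_{\mathrm{mle}}}
\newcommand{\hobs}{h^{\mathrm{obs}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{\textbf{A Short Proof that Maximum Likelihood\\ Learns Populations of Parameters Optimally}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biases of $N$ coins are drawn independently from an unknown distribution $P^\star$ on $[0,1]$, and each coin is tossed $t$ times. Vinayak, Kong, Valiant and Kakade proved that the maximum likelihood estimator (MLE) recovers $P^\star$ in earth mover's distance at the minimax rate $\max\{1/t,\,1/\sqrt{t\log N}\}$ when $t=\mathcal O(N^{2/9-\epsilon})$.

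We give a short, self-contained proof of this theorem. The upper bound and the matching lower bound both come from one trigonometric identity, which follows from the binomial theorem. The proof treats all $t\le N^{1/2-\epsilon}$ at once. A separate argument extends the theorem to $t\le N^{1-\epsilon}$, which contains the range conjectured by those authors.
\end{abstract}

\section{Introduction}

Many data sets record a few binary outcomes for each member of a large population, such as the answers of many students to a short test~\cite{Lord69}. No individual's success probability can be estimated well from such data, but the distribution of these probabilities can. Vinayak, Kong, Valiant and Kakade~\cite{VKVK19} showed that maximum likelihood does this at the best possible rate.

Most of the work in their proof goes into two estimates. For the upper bound, they control the Bernstein coefficients of Chebyshev polynomials through degree raising, a generating function, a Beta integral and a maximization in two variables. For the lower bound, they control derivatives of Bernstein polynomials through Kravchuk polynomials.

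One observation replaces both estimates. Write a coin's bias as $p=\cos^2(\theta/2)$. After seeing its tosses, draw a new angle from the posterior for a uniform prior on $\theta$. Up to sign, the new angle is \emph{exactly} $\theta$ plus independent noise, and the noise has Fourier coefficients
\[
\lambda_m=\binom{2t}{t+m}\Big/\binom{2t}{t}.
\]
Frequency $m$ can be estimated when $\lambda_m$ exceeds a small negative power of $N$, and it is invisible when $\lambda_m\le N^{-3}$. Both thresholds occur at $m$ of order $\min\{t,\sqrt{t\log N}\}$, which is the reciprocal of the minimax rate.

\subsection{Problem set-up and summary of results}

Let $p_1,\dots,p_N$ be independent draws from $P^\star$. We observe only the independent counts $X_i\sim\mathrm{Binomial}(t,p_i)$. Let $\Pmle$ be any distribution on $[0,1]$ that maximizes their likelihood, and let $W_1$ denote the Wasserstein-1, or earth mover's, distance. We prove the following theorem of~\cite{VKVK19}, on a larger range of $t$.

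\begin{theorem}[Informal statement]
With probability at least $1-\delta$, and with $\mathcal O_\delta$ hiding a factor $\sqrt{\log(e/\delta)}$:
\begin{itemize}
\item $W_1(P^\star,\Pmle)=\mathcal O_\delta(1/t)$ if $t=\mathcal O(\log N)$;
\item $W_1(P^\star,\Pmle)=\mathcal O_\delta(1/\sqrt{t\log N})$ if $t=\Omega(\log N)$ and $t\le N^{1/2-\epsilon}$.
\end{itemize}
In both regimes the rate is minimax optimal up to a constant factor.
\end{theorem}

Apart from Pinsker's inequality and the standard formulas for $W_1$, the proof uses only elementary calculus and Fourier series. Table~\ref{tab} compares the ranges of $t$.

\begin{table}[h]
\caption{Ranges in which the MLE is shown to attain the minimax rate}\label{tab}
\begin{center}
\begin{tabular}{|l|c|}
\hline
\textbf{Analysis} & \textbf{Largest $t$}\\ \hline
Vinayak et al.~\cite{VKVK19} & $N^{2/9-\epsilon}$ (conjectured: $N^{2/3-\epsilon}$)\\
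Musco et al.~\cite{MMRS24} & $N^{1/4-\epsilon}$\\
The short proof (Section~\ref{sec:proofs}) & $N^{1/2-\epsilon}$\\
The extension (Appendix~\ref{app}) & $N^{1-\epsilon}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Outline}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} contains the entire proof of the theorem of~\cite{VKVK19}, including the lower bound. Section~\ref{sec:disc} lists open questions. Appendix~\ref{app} proves the extension, on which nothing else depends.

\section{Related Works}\label{sec:related}

Tian, Kong and Valiant~\cite{TKV17} obtained the rate $1/t$ for $t\le c\log N$ by moment matching, and proved a lower bound of $1/(4t)$. We keep the plan that~\cite{VKVK19} then introduced for the MLE: approximate a Lipschitz test function by a polynomial with small Bernstein coefficients, and control the fitted law of the counts by Pinsker's inequality.

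Two later papers improve the approximation step. Han and Shiragur~\cite{HS20} obtain bounded coefficients at error $\mathcal O(1/\sqrt{t\log t})$ by smoothly joining local polynomial approximations. They note that this enlarges the range of~\cite{VKVK19}, and we claim no novelty for the exponent $1/2$. Musco, Musco, Rosenblatt and Singh~\cite{MMRS24} sharpen the argument of~\cite{VKVK19} with the bound $\sum m^2a_m^2=\mathcal O(1)$ on the Chebyshev coefficients of a Lipschitz function, which we also use. They state the range $N^{1-\epsilon}$ conditionally on a conjecture of~\cite{VKVK19}.

Our key identity, Lemma~\ref{lem:identity}, is classical. It gives the kernel of the Bernstein--Durrmeyer operator for the arcsine weight. Derriennic~\cite{Der81} diagonalized this operator for the uniform weight, and Berens and Xu~\cite{BX91} identified the Jacobi-weighted operators with de la Vall\'ee Poussin means. The same spectrum governs the beta-binomial Gibbs sampler~\cite{DKS08}.

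The closest works in method are by Lee and Kennedy~\cite{LK26} and by Zhang and Amini~\cite{ZA26}. Both use the Legendre spectrum of the uniform-weight operator to prove upper and lower bounds in binomial mixtures, for a smooth density at a point and for a sign functional, respectively. With the arcsine weight the eigenfunctions are cosines, so no theory of orthogonal polynomials is needed. Our contributions are the resulting short analysis of the MLE in $W_1$ and the unconditional range $t\le N^{1-\epsilon}$.

\section{Main Results}\label{sec:main}

\noindent\textbf{Notation:} Throughout, $t\ge1$, $N\ge2$, $\delta\in(0,1)$, and logarithms are natural. For $j=0,\dots,t$ let $B_j(p)=\binom tj p^j(1-p)^{t-j}$. The \emph{fingerprint} of a distribution $Q$ on $[0,1]$ is the probability vector $h^Q_j=\int B_j\,dQ$. We write $h^\star$ and $\hat h$ for the fingerprints of $P^\star$ and $\Pmle$. The counts $X_i$ are i.i.d.\ with law $h^\star$, and $\hobs$ is their empirical law. The target rate is
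\[
\rho=\max\Big\{\frac1t,\ \frac1{\sqrt{t\log N}}\Big\}.
\]

\noindent\textbf{MLE Objective:} The log-likelihood of $Q$ is $N\sum_j\hobs_j\log h^Q_j$. Hence $\Pmle$ minimizes $\KL(\hobs,h^Q)$, where $\KL(\mu,\nu)=\sum_j\mu_j\log(\mu_j/\nu_j)$. Our bounds hold for all minimizers simultaneously.

\medskip
\noindent\textbf{Wasserstein-1 Distance:} With $F_P$ and $F_Q$ the distribution functions,
\[
W_1(P,Q)=\sup_{f\ 1\text{-Lipschitz}}\int f\,d(P-Q)=\int_0^1|F_P-F_Q|\,dp .
\]

\subsection{Small and medium sample regimes}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $0<\epsilon<1/2$ and $t\le N^{1/2-\epsilon}$. For every $P^\star$, with probability at least $1-\delta$,
\[
W_1(P^\star,\Pmle)\le\frac{11}{\epsilon}\sqrt{\log(e/\delta)}\;\rho .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $t\ge1$ and $N\ge2$, every estimator $\tilde P=\tilde P(X_1,\dots,X_N)$ satisfies
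\[
\sup_{P^\star}\ \E\,W_1(P^\star,\tilde P)\ge\frac{\rho}{16\pi}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1--3.3 of~\cite{VKVK19}. We have $\rho=\mathcal O(1/t)$ when $t=\mathcal O(\log N)$, and $\rho=\mathcal O(1/\sqrt{t\log N})$ when $t=\Omega(\log N)$. Any range $t=\mathcal O(N^{2/9})$, whatever the implied constant, lies within $t\le N^{1/4}$ for large $N$, so we may take $\epsilon=1/4$. For the finitely many remaining pairs $(t,N)$, use $W_1\le1$. Finally, our constant $1/(16\pi)$ exceeds their constant $1/(3e^4)$.
\end{remark}

\subsection{Extending the medium sample regime}

\begin{theorem}\label{thm:ext}
Let $0<\epsilon<1$ and $t\le N^{1-\epsilon}$. For every $P^\star$, with probability at least $1-2\delta$,
\[
W_1(P^\star,\Pmle)\le\frac{18}{\epsilon}\sqrt{\log(e/\delta)}\;\rho .
\]
\end{theorem}

The exponent $1$ cannot be increased. For $t\ge N$ we have $\rho=o(N^{-1/2})$, while an error of order $N^{-1/2}$ is unavoidable even if the $p_i$ are observed.

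\section{Proofs}\label{sec:proofs}

For integers $m\ge0$ set
\[
\lambda_m=\binom{2t}{t+m}\Big/\binom{2t}{t}=\prod_{i=1}^m\frac{t-i+1}{t+i}.
\]
This sequence is nonincreasing and vanishes for $m>t$. For $i\le t$, the $i$-th factor is $1-\frac{2i-1}{t+i}$ and its reciprocal is $1+\frac{2i-1}{t-i+1}$. Since $1+x\le e^x$ and $\sum_{i\le m}(2i-1)=m^2$,
\begin{equation}\label{eq:lambda}
\lambda_m\le e^{-m^2/(2t)}\quad\text{for all }m,\qquad
1/\lambda_m\le e^{2m^2/t}\quad\text{for }m\le t/2 .
\end{equation}

\subsection{Bound on Wasserstein-1 distance}

The following proposition is proved in Section~\ref{sec:approx}.

\begin{proposition}\label{prop:approx}
Let $f$ be $1$-Lipschitz on $[0,1]$ and let $0\le K\le t$ be an integer. There are real numbers $a_0$ and $b_0,\dots,b_t$ such that
\[
\Big\|f-a_0-\sum_j b_jB_j\Big\|_\infty\le\frac{\pi}{2(K+2)}
\qquad\text{and}\qquad \max_j|b_j|\le\frac1{\lambda_K}.
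\]
\end{proposition}

Integrating against $\Pmle-P^\star$ gives
\begin{equation}\label{eq:W1}
\int f\,d(\Pmle-P^\star)\le\frac{\pi}{K+2}+\sum_jb_j(\hat h_j-h^\star_j)
\le\frac{\pi}{K+2}+\frac{\|\hat h-h^\star\|_1}{\lambda_K}.
\end{equation}
The right side does not depend on $f$, so it bounds $W_1(P^\star,\Pmle)$.

\subsection{Bound on the fingerprint error}

The next lemma is the usual method of types~\cite[Chapter 11]{CT06}.

\begin{lemma}\label{lem:types}
Let $r=2t\log N\,\log(e/\delta)/N$. With probability at least $1-\delta$,
\[
\KL(\hobs,\hat h)\le\KL(\hobs,h^\star)\le r .
\]
\end{lemma}

\begin{proof}
The first inequality holds by the definition of the MLE. The vector $\hobs$ has at most $(N+1)^t$ possible values. The probability of a value $h$ is $e^{-N\KL(h,h^\star)}$ times its probability for an i.i.d.\ sample from $h$ itself, so it is at most $e^{-N\KL(h,h^\star)}$. Thus the second inequality fails with probability at most $(N+1)^te^{-Nr}$. This is at most $\delta$, because $2\log N\ge\log(N+1)\ge1$.
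\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $K=\big\lfloor\min\{t/2,\sqrt{\epsilon t\log N/8}\}\big\rfloor$. Then $K+2\ge\sqrt{\epsilon/8}\,/\rho$, and with~\eqref{eq:lambda} we get
\begin{equation}\label{eq:K}
\frac{\pi}{K+2}\le\frac{9\rho}{\sqrt\epsilon},\qquad \frac1{\lambda_K}\le N^{\epsilon/4}.
\end{equation}
On the event of Lemma~\ref{lem:types}, Pinsker's inequality $\|\mu-\nu\|_1\le\sqrt{2\KL(\mu,\nu)}$ puts both $\hat h$ and $h^\star$ within $\sqrt{2r}$ of $\hobs$. Therefore
\[
\frac{\|\hat h-h^\star\|_1}{\lambda_K}\le2N^{\epsilon/4}\sqrt{2r}
=\frac{4tN^{\epsilon/4}\log N}{\sqrt N}\sqrt{\frac{\log(e/\delta)}{t\log N}}
\le\frac{4\log N}{N^{3\epsilon/4}}\sqrt{\log(e/\delta)}\;\rho .
\]
Since $\log x\le x/e$, we have $4N^{-3\epsilon/4}\log N\le2/\epsilon$. Substituting in~\eqref{eq:W1} finishes the proof.
\end{proof}

\subsection{Bounding the polynomial approximation error}\label{sec:approx}

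Put $p=\cos^2(\theta/2)$, and write $\avg u=\frac1{2\pi}\int_{-\pi}^\pi u$ for the mean of a $2\pi$-periodic function. Define
\[
\beta_j(\theta)=B_j\big(\cos^2(\theta/2)\big),\qquad w_j=\avg{\beta_j},\qquad
c_{m,j}=\frac{\avg{\beta_j(\phi)\cos m\phi}}{w_j}.
\]
Each $c_{m,j}$ is a weighted average of a cosine, so $|c_{m,j}|\le1$. Expanding $(e^{iz/2}+e^{-iz/2})^{2t}$ gives the de la Vall\'ee Poussin kernel
\[
V(z):=4^t\binom{2t}{t}^{-1}\cos^{2t}(z/2)=1+2\sum_{m=1}^t\lambda_m\cos mz .
\]

\begin{lemma}\label{lem:identity}
For all $\theta$ and $\phi$,
\begin{equation}\label{eq:kernel}
\sum_{j=0}^t\frac{\beta_j(\theta)\beta_j(\phi)}{w_j}=\frac{V(\phi-\theta)+V(\phi+\theta)}2 .
\end{equation}
Consequently, for every $m\ge1$,
\begin{equation}\label{eq:eigen}
\sum_{j=0}^tc_{m,j}\,\beta_j(\theta)=\lambda_m\cos m\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\cos\frac\theta2\cos\frac\phi2$ and $y=\sin\frac\theta2\sin\frac\phi2$, so that $\cos\frac{\phi\mp\theta}2=x\pm y$. The sum $(x+y)^{2t}+(x-y)^{2t}$ contains only the monomials $x^{2j}y^{2t-2j}=\binom tj^{-2}\beta_j(\theta)\beta_j(\phi)$. Hence the right side of~\eqref{eq:kernel} equals $\sum_j\gamma_j\beta_j(\theta)\beta_j(\phi)$ for some constants $\gamma_j$. Averaging over $\phi$ gives $\sum_j\gamma_jw_j\beta_j=1$. The $\beta_j$ are linearly independent and sum to $1$, so $\gamma_j=1/w_j$. This proves~\eqref{eq:kernel}.

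The right side of~\eqref{eq:kernel} also equals $1+2\sum_{k=1}^t\lambda_k\cos k\theta\cos k\phi$. Multiplying by $\cos m\phi$ and averaging over $\phi$ gives~\eqref{eq:eigen}.
\end{proof}

The other ingredient is Jackson's theorem. For completeness we include its standard proof by the Fej\'er--Korovkin kernel~\cite{Kor60}.

\begin{lemma}\label{lem:jackson}
Let $f$ be $1$-Lipschitz on $[0,1]$, let $F(\theta)=f(\cos^2(\theta/2))$, and let $K\ge0$ be an integer. There is a cosine polynomial $g(\theta)=\sum_{m=0}^Ka_m\cos m\theta$ with
\[
\|F-g\|_\infty\le\frac\pi{2(K+2)},\qquad\|g'\|_\infty\le\frac12,\qquad\sum_{m=1}^K|a_m|\le1 .
\]
\end{lemma}

\begin{proof}
The function $F$ is even, and $|F(\theta-z)-F(\theta)|\le\frac12|\cos(\theta-z)-\cos\theta|\le|\sin(z/2)|$. Let $n=K+2$, $s_l=\sin(\pi l/n)$ and $J(z)=\frac2n\big|\sum_{l=1}^{n-1}s_le^{ilz}\big|^2$. This is a nonnegative cosine polynomial of degree at most $K$, with
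\[
\avg J=\frac2n\sum_{l=1}^{n-1}s_l^2=1,\qquad
\avg{J(z)\cos z}=\frac1n\sum_{l=1}^{n-1}s_l(s_{l-1}+s_{l+1})=\cos\frac\pi n .
\]
The convolution $g(\theta)=\avg{F(\theta-\cdot)J}$ is a cosine polynomial of degree at most $K$, and it is $\frac12$-Lipschitz because $F$ is. By Cauchy--Schwarz,
\[
\|F-g\|_\infty\le\avg{J(z)\sin^2(z/2)}^{1/2}=\sin\frac\pi{2n}\le\frac\pi{2n}.
\]
By Parseval, $\sum m^2a_m^2=2\avg{(g')^2}\le\frac12$. Hence $\sum_{m\ge1}|a_m|\le\big(\frac12\sum_{m\ge1}m^{-2}\big)^{1/2}<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $g$ from Lemma~\ref{lem:jackson} and set
\begin{equation}\label{eq:b}
b_j=\sum_{m=1}^K\frac{a_m\,c_{m,j}}{\lambda_m}.
\end{equation}
Then $g=a_0+\sum_jb_j\beta_j$ by~\eqref{eq:eigen}, and $|b_j|\le\sum_{m=1}^K|a_m|/\lambda_m\le1/\lambda_K$.
\end{proof}

\subsection{Lower bound in both regimes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
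We use Le Cam's two-point method. Let $m=\min\{t+1,\lceil\sqrt{6t\log N}\rceil\}$. Then $\lambda_m\le N^{-3}$, by~\eqref{eq:lambda} and $\lambda_{t+1}=0$. Also $m\le4/\rho$, because $t\log N\ge\log2$. Let $P_\pm$ be the law of $\cos^2(\theta/2)$ when $\theta$ has density $(1\pm\cos m\theta)/\pi$ on $[0,\pi]$.

At the point $p=\cos^2(\theta/2)$, the distribution functions of $P_+$ and $P_-$ differ by $2|\sin m\theta|/(\pi m)$. Since $|dp|=\frac12\sin\theta\,d\theta$,
\[
W_1(P_+,P_-)\ge\frac1{\pi m}\int_0^\pi\sin^2(m\theta)\sin\theta\,d\theta
=\frac1{\pi m}\Big(1+\frac1{4m^2-1}\Big)\ge\frac{\rho}{4\pi}.
\]

The fingerprints of $P_\pm$ are $w_j(1\pm c_{m,j})$. Multiplying~\eqref{eq:eigen} by $\cos m\theta$ and averaging gives $\sum_jw_jc_{m,j}^2=\lambda_m/2$. As $\sum_jw_j=1$, the total variation distance between the two fingerprints is $\sum_jw_j|c_{m,j}|\le\sqrt{\lambda_m/2}$. The two laws of $(X_1,\dots,X_N)$ are therefore at total variation distance at most $N\sqrt{\lambda_m/2}\le1/2$, so they share mass at least $1/2$. Integrating the triangle inequality over this common mass gives
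\[
\E_+W_1(P_+,\tilde P)+\E_-W_1(P_-,\tilde P)\ge\tfrac12W_1(P_+,P_-)\ge\frac\rho{8\pi}.
\]
One of the two terms is at least $\rho/(16\pi)$.
\end{proof}

\section{Discussion and Future Directions}\label{sec:disc}

The shifted Chebyshev polynomial $T_m(2p-1)$ equals $\cos m\theta$. By~\eqref{eq:eigen}, for $1\le m\le t$ its degree-$t$ Bernstein coefficients are exactly $c_{m,j}/\lambda_m$, and so are at most $e^{m^2/(t-m+1)}$ in absolute value. Vinayak et al.\ conjectured the bound $e^{m^2/t}$ as a step toward a wider range of $t$. We have not proved that exact inequality, and Theorem~\ref{thm:ext} does not need it. We also leave open whether the MLE is minimax optimal up to a constant factor when $t=N^{1-o(1)}$.

\appendix
\section{Proof of Theorem~\ref{thm:ext}}\label{app}

We gain a factor $\sqrt t$ in the last step of~\eqref{eq:W1} by using the first-order optimality condition of the MLE, known as self-consistency~\cite{Lai78}. Besides Hoeffding's inequality, we use two published results.
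\begin{itemize}
\item \emph{Bernstein's inequality}~\cite[Chapter 4]{DL93}. A trigonometric polynomial $u$ of degree at most $K$ satisfies $\|u'\|_\infty\le K\|u\|_\infty$.
\item \emph{The weighted Pinsker inequality}~\cite{BV05}. For probability vectors $\mu,\nu$ and weights $\omega_j\ge0$,
\begin{equation}\label{eq:BV}
\Big(\sum_j\omega_j|\mu_j-\nu_j|\Big)^2\le2\Big(1+\log\sum_j\nu_je^{\omega_j^2}\Big)\KL(\mu,\nu).
\end{equation}
\end{itemize}
Take $K$ as in the proof of Theorem~\ref{thm:upper}; the bounds~\eqref{eq:K} hold for all $0<\epsilon<1$. Fix a $1$-Lipschitz $f$, take $g$ from Lemma~\ref{lem:jackson} and $b_j$ from~\eqref{eq:b}, and set
\[
\psi(\theta)=\sum_{m=1}^K\frac{a_m}{\lambda_m}\cos m\theta,\qquad\text{so that}\qquad b_j=\frac{\avg{\beta_j\psi}}{w_j}.
\]

\paragraph{Step 1: $\psi$ is Lipschitz.}
Let $0\le m\le t$. The ratio $\binom{2n}{n+m}/\binom{2n}n$ tends to $1$ as $n\to\infty$, and for $n>t$ it is multiplied by $(1-m^2/n^2)^{-1}$ in passing from $n-1$ to $n$. Expanding these factors as geometric series gives
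\[
\frac1{\lambda_m}=\prod_{n>t}\Big(1-\frac{m^2}{n^2}\Big)^{-1}=\sum_{l\ge0}d_l\,m^{2l},
\]
where the $d_l\ge0$ do not depend on $m$. Thus $\psi'=\sum_l(-1)^ld_l\,g^{(2l+1)}$, and Bernstein's inequality yields
\begin{equation}\label{eq:lip}
\|\psi'\|_\infty\le\sum_ld_lK^{2l}\|g'\|_\infty\le\frac1{2\lambda_K}.
\end{equation}

\paragraph{Step 2: the sampling error.}
Each $S_m=\sum_jc_{m,j}(\hobs_j-h^\star_j)$ is a centered average of $N$ independent variables in $[-1,1]$. By Hoeffding's inequality and $t\le N$, with probability at least $1-\delta$,
\[
\max_{1\le m\le t}|S_m|\le\sqrt{2\log(2t/\delta)/N}\le\sqrt{2r/t}.
\]
This event does not depend on $f$. On it, \eqref{eq:b} gives
\begin{equation}\label{eq:sampling}
\sum_jb_j(\hobs_j-h^\star_j)\le\lambda_K^{-1}\sqrt{2r/t}.
\end{equation}

\paragraph{Step 3: the error due to the MLE.}
Hold the data fixed, in the event of Lemma~\ref{lem:types}. Draw $\theta\in[0,\pi]$ so that $\cos^2(\theta/2)$ has law $\Pmle$. Then draw $X$ with probabilities $\beta_j(\theta)$, and finally draw $\Phi$ with density $\beta_X/(2\pi w_X)$ on $[-\pi,\pi]$. Expectations in this step refer to this experiment. Sums run over the $j$ with $\hat h_j>0$, which include all $j$ with $\hobs_j>0$.

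Let $v_j=\E[\psi(\theta)\mid X=j]$ and $\bar v=\E\,\psi(\theta)=\sum_j\hat h_jv_j$. For small $|s|$, reweighting $\Pmle$ by $1+s(\psi(\theta)-\bar v)$ gives a distribution with fingerprint $\hat h_j(1+s(v_j-\bar v))$. The log-likelihood is maximal at $s=0$, so $\sum_j\hobs_j(v_j-\bar v)=0$. Equivalently, $\sum_jv_j(\hat h_j-\hobs_j)=0$. Hence
\[
\sum_jb_j(\hat h_j-\hobs_j)=\sum_ju_j(\hat h_j-\hobs_j),\qquad
u_j:=b_j-v_j=\E[\psi(\Phi)-\psi(\theta)\mid X=j].
\]

Since $\psi$ is even and periodic, \eqref{eq:kernel} shows that $\psi(\Phi)-\psi(\theta)$ has the law of $\psi(\theta+Z)-\psi(\theta)$, where $Z$ is independent of $\theta$ with density $V/(2\pi)$ on $[-\pi,\pi]$. On this interval $V(z)\le2\sqrt t\,e^{-tz^2/4}$, because $\binom{2t}t\ge4^t/(2\sqrt t)$ and $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$. Put $\omega_j=\lambda_K\sqrt{t/2}\,|u_j|$. By Jensen's inequality and~\eqref{eq:lip},
\[
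\sum_j\hat h_je^{\omega_j^2}\le\E\,e^{tZ^2/8}\le\frac{\sqrt t}\pi\int_{\mathbb R}e^{-tz^2/8}\,dz=\sqrt{8/\pi}<e .
\]
Now~\eqref{eq:BV}, with $\mu=\hobs$ and $\nu=\hat h$, gives $\sum_j\omega_j|\hat h_j-\hobs_j|\le2\sqrt r$. Therefore
\begin{equation}\label{eq:mle}
\sum_jb_j(\hat h_j-\hobs_j)\le2\lambda_K^{-1}\sqrt{2r/t}.
\end{equation}

\paragraph{Conclusion.}
With probability at least $1-2\delta$, both~\eqref{eq:sampling} and~\eqref{eq:mle} hold for every $f$. The first inequality in~\eqref{eq:W1} then gives
\[
W_1(P^\star,\Pmle)\le\frac\pi{K+2}+\frac6{\lambda_K}\sqrt{\frac{\log N\,\log(e/\delta)}N}.
\]
By~\eqref{eq:K} and $t\le N^{1-\epsilon}$, the right side is at most
\[
\frac{9\rho}{\sqrt\epsilon}+\frac{6\log N}{N^{\epsilon/4}}\sqrt{\log(e/\delta)}\;\rho .
\]
Since $6N^{-\epsilon/4}\log N\le24/(e\epsilon)<9/\epsilon$, the theorem follows. \qed

\end{document}
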